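\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\bb}{\bar\beta}
\newcommand{\fs}{\hat f_{\mathrm{sym}}}
\newcommand{\fu}{\hat f_{\mathrm{uni}}}
\DeclareMathOperator{\sign}{sign}

\title{Robust regression with adaptation to anisotropic smoothness,\\ and the price of not knowing the noise}
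\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct regression estimators that adapt both to anisotropic smoothness, up to any prescribed order, and to the law of a symmetric noise. We first prove a pointwise and sup-norm oracle inequality over all bandwidths and all convex contrasts. It holds for every design and every conditionally symmetric noise. It extends the anisotropic theorem of Chichignoud and Lederer, which requires smoothness at most one, a uniform design and homoscedastic noise. We then compete with all estimators that know the noise density. Consider a uniform design and the bounded symmetric unimodal densities without a spike at the mode, and let $\bb=(\sum_j1/\beta_j)^{-1}$ be the effective smoothness. The sup-norm minimax rate for known noise can be attained adaptively, uniformly over these densities, if and only if $\bb\le1$. For $\bb>1$ we determine the loss up to a logarithmic factor. For log-concave noise there is no loss at any smoothness.
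\end{abstract}

\section{Introduction}

We study regression estimators that are S-adaptive and D-adaptive in the terminology of Chichignoud and Lederer \cite{CL}: they adapt to the smoothness of the target and to the distributions of the noise and the design. We remove the main restrictions of their anisotropic result, and we determine how far adaptation to the noise can go.

We begin with earlier work. In \cite{CL}, the contrast of a local M-estimator minimizes an estimated variance over a family of finite entropy, and the bandwidth is chosen by Lepski's method. Their Theorem 3 treats isotropic targets, assuming that the variance decreases in the bandwidth. Their Theorem 4 treats anisotropic targets, but only for $\vec\beta\in(0,1]^d$, a uniform design and homoscedastic noise. Chichignoud and Loustau \cite{CLo} carried the Goldenshluger--Lepski method over to gradients of empirical risks and applied it to anisotropic Huber estimation with a fixed contrast. Young, Shah and Samworth \cite{YSS} attain the Fisher information bound asymptotically, without symmetry, given a smooth consistent estimator of the score. Adaptation to irregular one-sided errors is studied in \cite{JMR}. The $\rho$-estimators of \cite{BB} handle unknown error densities under a global Hellinger-type loss.

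More is known for parametric models. Asymptotically efficient adaptive estimation of a center of symmetry is classical \cite{St}, and the best convex contrast is studied in \cite{FKXS}. In finite samples the benchmark is the Hellinger modulus of the noise density. Compton and Valiant \cite{CV} attain it up to logarithms for mixtures of symmetric log-concave densities, and Compton and Schramm \cite{CS} extend this to linear regression. Wang and Gao \cite{WG} remove the logarithms in the location model for a class containing the symmetric log-concave densities. Over all symmetric unimodal densities, the benchmark cannot be attained in the location model \cite{CV}.

Our approach rests on two observations. First, suppose that two piecewise polynomials on different rectangular grids disagree at a point. Then they disagree on a fixed fraction of some cell of one of the two grids. A test of symmetry of the residuals on that cell decides between them, and neither an ordering of the bandwidths nor a variance estimate is needed. Second, a local fit uses few observations, whereas its score can be learned from all of them. The lower bound of \cite{CV} therefore does not carry over to sufficiently rough targets.

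The first observation leads to an oracle inequality over all convex contrasts (Theorem \ref{th1}). The second leads to a bound in which the variance is the inverse of the learnable part of the Fisher information (Theorem \ref{th2}). Lower bounds then show that $\bb=1$ is the exact threshold for adaptation to unimodal noise, and they give the price above the threshold (Theorem \ref{th3}).

Several ingredients are borrowed. Selection by pairwise tests follows Le Cam and Birg\'e \cite{Bi}. Tests of symmetry, and random staircase densities as hard instances, are used for the location model in \cite{CV}. Proposition \ref{witness} is a real-variable analogue of bivariate low-degree testing; see \cite{PS}.

Section \ref{sec2} describes the construction. Sections \ref{sec3} and \ref{sec4} state the results for symmetric and for unimodal noise, and Section \ref{sec5} discusses their limits. The proofs are in Section \ref{sec6} and the Appendix.

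\section{Preliminary definitions and results}\label{sec2}

We observe $3n$ independent copies of $(X,Y)$, where $n\ge3$ and
\[
Y=f^*(X)+\varepsilon .
\]
Here $X$ takes values in $Q=[0,1)^d$, the target $f^*:Q\to[-M,M]$ is measurable, and the law of $\varepsilon$ given $X$ is symmetric about zero. This includes $\varepsilon=\sigma(X)\xi$. Only $M$ is known. We split the data into three subsamples of size $n$, the first of which is reserved for Section \ref{sec4}.

Fix a degree $m\ge0$ and a loss exponent $q\ge1$, and put
\[
\ell=\frac{\ln n}{n},\qquad \omega=Mn^{-(m+2)}.
\]
Unless stated otherwise, constants depend only on $m,d,q$. We write $|S|$ for Lebesgue measure, $\|u\|_S=\sup_S|u|$ and $\Pi_h=\prod_jh_j$. Polynomials have degree at most $m$ in each variable.

Let $\cH^{\rm ani}$ be the set of $h\in\{1,\frac12,\frac14,\dots\}^d$ with $\Pi_h\ge1/n$, and let $\cH^{\rm iso}$ consist of its members with equal coordinates. The \emph{$h$-cells} are the half-open boxes of the regular partition of $Q$ with side lengths $h_j$. The bias on a cell $R$ is
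\[
b_R=\min\{\|P-f^*\|_R: P\text{ a polynomial}\}.
\]
Let $\cN_R$ be an $\omega$-net for $\|\cdot\|_R$ within the polynomials bounded by $2M$ on $R$, of cardinality at most $n^C$. One of its members is within $b_R+\omega$ of $f^*$ on $R$. Let $\cN_h$ be the set of functions that belong to $\cN_R$ on every $h$-cell $R$. Bandwidths are compared coordinatewise, and $h\vee h'$ is their coordinatewise maximum.

\begin{proposition}\label{witness}
There are $\eta,c_0\in(0,1)$, depending only on $m,d$, with the following property. Let $u$ be a polynomial on each $h$-cell, let $v$ be a polynomial on each $h'$-cell, and let $x\in Q$. Then some $h$-cell or $h'$-cell $R$ satisfies
\[
\bigl|\{y\in R:|u(y)-v(y)|\ge c_0|u(x)-v(x)|\}\bigr|\ge2\eta|R|.
\]
If $h,h'$ are comparable, $R$ can be taken to be the smaller of the two cells containing $x$. Otherwise, $R$ can be taken inside the $(h\vee h')$-cell containing $x$.
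\end{proposition}

\paragraph{The test.}
The inputs are a subsample, a cell $R$, two functions $u,v$ and a tolerance $\theta>0$. For $\varsigma\in\{-1,1\}$ put
\[
r_i=\varsigma\bigl(Y_i-u(X_i)\bigr)-\theta,\qquad \Delta(x)=\varsigma\bigl(v(x)-u(x)\bigr)-\theta .
\]
Let $\cZ$ be a finite set of functions $z(x,y)$. A triple $(\varsigma,S,\psi)$ is \emph{admissible} if $S=\{x\in R:\Delta(x)\in I\}$ for an interval $I$, and
\[
\psi(x,r)=\sign(r)\,\Phi\bigl(z(x,|r|)\bigr)
\]
for some $z\in\cZ$ and some nondecreasing $\Phi:\mathbb R\to[0,\frac12]$. The test \emph{rejects $u$} if some admissible triple satisfies
\begin{equation}\label{test}
\sum_{i:X_i\in S}(\psi-\psi^2)(X_i,r_i)>\tau:=C_0\ln n,
\end{equation}
where $C_0$ is a sufficiently large constant.

\paragraph{The tournament.}
Consider finitely many piecewise polynomials, each with its bandwidth, and a nonempty set $\cX\subseteq Q$. Every pair at positive distance $\|\cdot\|_\cX$ plays one duel. Choose $x\in\cX$ at which they differ by at least half of their distance, and take the cell $R$ from Proposition \ref{witness}. The candidate whose grid contains $R$ is the \emph{owner}; if the grids agree, either may be the owner. Call the owner $v$ and the other candidate $u$, and put $\theta=c_0\|u-v\|_\cX/6$. Then
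\begin{equation}\label{sep}
|\{y\in R:|u(y)-v(y)|\ge3\theta\}|\ge2\eta|R|.
\end{equation}
If the test rejects $u$, then $u$ loses. Otherwise $v$ loses. The \emph{deficit} of a candidate is its largest distance to an opponent against which it lost, or zero if it never lost. The winner is a candidate of smallest deficit. All choices are made by fixed rules.

\paragraph{The estimator.}
Fix $\cH\subseteq\cH^{\rm ani}$ and $\cX\subseteq Q$. The choice $\cX=\{x_0\}$ gives the pointwise loss, and $\cX=Q$ gives the sup-norm loss. For every $h\in\cH$ and every $h$-cell $R$, run the tournament on $\cN_R$ with the second subsample and with $R$ in place of $\cX$. The winners form a function $\hat f_h\in\cN_h$. The estimator is the winner of the tournament on $(\hat f_h)_{h\in\cH}$ with the third subsample.

\section{A D-adaptive and S-adaptive estimator for symmetric noise}\label{sec3}

Let $\fs$ be the estimator for which $\cZ$ contains only $z(x,y)=y$. Its tests use every odd nondecreasing score bounded by $\frac12$. Up to scaling and truncation, these are the derivatives of all symmetric convex contrasts.

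\subsection{A risk bound}

For $S\subseteq Q$ and $\delta>0$ define
\[
\mathcal I(S,\delta)=\sup_\psi\frac{\bigl(\E[\1_S(X)\psi(\varepsilon+\delta)]\bigr)^2}{\E[\1_S(X)\psi^2(\varepsilon+\delta)]},
\]
where $\psi$ ranges over the bounded odd nondecreasing functions and $0/0=0$. Throughout, $\kappa\ge25C_0$ is a sufficiently large constant. The stochastic term on a cell $R$ is
\begin{equation}\label{res}
\delta_R=\inf\bigl\{\delta>0:\mathcal I(S,\delta)\ge\kappa\ell\text{ for all measurable }S\subseteq R\text{ with }|S|\ge\eta|R|\bigr\},
\end{equation}
with $\inf\emptyset=\infty$.

Let $\cC_h$ consist of the $h$-cells that meet $\cX$, together with those lying in an $(h\vee h')$-cell that meets $\cX$ for some $h'\in\cH$ not comparable with $h$. If $\cH=\cH^{\rm iso}$ and $\cX=\{x_0\}$, then $\cC_h$ is just the cell containing $x_0$.

\begin{theorem}\label{th1}
For every $n\ge3$, every design and every conditionally symmetric noise,
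\[
\bigl(\E\|\fs-f^*\|_\cX^q\bigr)^{1/q}\le C\min_{h\in\cH}\ \max_{R\in\cC_h}\,(b_R+\delta_R)+C\omega .
\]
\end{theorem}

\begin{remark}
Let the design be uniform, let $\varepsilon$ be independent of $X$, and let $\rho$ be a contrast as in \cite{CL}. Put $A=\E\rho''(\varepsilon)$, $\nu=\E\rho'(\varepsilon)^2$ and $\lambda=\kappa\ell/(\eta\Pi_h)$. Their Lipschitz condition on $t\mapsto\E\rho''(\varepsilon+t)$ gives $e(\delta):=\E\rho'(\varepsilon+\delta)\ge A\delta/2$ for $\delta\le A$. Monotonicity of $\rho'$ gives $\E\rho'(\varepsilon+\delta)^2\le2\nu+4\|\rho'\|_\infty e(\delta)$. Hence
\[
\delta_R\le\bigl(4\sqrt{\nu\lambda}+16\|\rho'\|_\infty\lambda\bigr)/A
\]
whenever the right-hand side is at most $A$. For their bandwidths and large $n$, this proviso follows from their Condition 2. The right-hand side is then at most $C\sqrt{\mathrm V\ln n/(n\Pi_h)}$, where $\mathrm V$ is their variance term. Thus the case $m=0$ of Theorem \ref{th1} gives the bound of \cite[Theorem 4]{CL} for large $n$. Theorem \ref{th1} itself needs no entropy condition, no consistency condition on the contrasts, and no monotonicity of the variance.
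\end{remark}

\subsection{Rates over H\"older classes}

\begin{definition}
The class $\bH_d(\vec\beta,L,M)$ consists of the functions $f:Q\to[-M,M]$ such that, for each $j$ and on every line parallel to the $j$th axis, the derivative of order $k_j=\lceil\beta_j\rceil-1$ exists and is $(\beta_j-k_j)$-H\"older with constant $L$. We put
\[
\bb=\Bigl(\sum_j1/\beta_j\Bigr)^{-1},\qquad \phi_0=\ell^{\bb/(2\bb+1)}.
\]
\end{definition}

From now on $\vec\beta\in(0,m+1]^d$, where $m$ is arbitrary. Let $I_j$ denote interpolation of degree $m$ in the $j$th variable at equispaced nodes of a cell. The identity $\mathrm{id}-I_1\cdots I_d=\sum_jI_1\cdots I_{j-1}(\mathrm{id}-I_j)$ and Taylor's formula give
\begin{equation}\label{bias}
b_R\le CL\sum_jh_j^{\beta_j}\qquad\text{for all $h$-cells }R.
\end{equation}
Our upper bounds use only \eqref{bias}, so they also hold for the classes of \cite{CL}.

\begin{corollary}\label{cor1}
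Let $X$ have density $\mu$, and let $\bP(|\varepsilon|\le\sigma(X)\mid X)\ge\frac12$. Let $\mu_0,\sigma_0>0$. The following bounds hold uniformly over $f^*\in\bH_d(\vec\beta,L,M)$.
\begin{enumerate}
\item If $\mu\ge\mu_0$, $\sigma\le\sigma_0$, $\cH=\cH^{\rm ani}$ and $\cX=Q$, the risk in Theorem \ref{th1} is $O(\phi_0)$.
\item Let all $\beta_j=\beta$, $\cH=\cH^{\rm iso}$ and $\cX=\{x_0\}$. Suppose that $\mu(x)\ge\mu_0|x-x_0|^s$ and $\sigma(x)\le\sigma_0|x-x_0|^\alpha$, with $s>-d$ and $0\le2\alpha\le2\beta+\min(s,0)$. Then the risk is $O(\ell^{\beta/(2\beta+d+s-2\alpha)})$.
\end{enumerate}
\end{corollary}

For $d=1$, the exponent in the second part is that of \cite[Corollaries 2 and 3]{CL}, where the bandwidth depends on $\beta,s,\alpha$. Here none of them is known, and the noise needs neither moments nor a density.

\section{A fully adaptive estimator for unimodal noise}\label{sec4}

Theorem \ref{th1} competes with convex contrasts. We now compete with all estimators. In this section $X$ is uniform, and $\varepsilon$ is independent of $X$ with an even density $g$ that is nonincreasing on $[0,\infty)$. We take $\cH=\cH^{\rm ani}$ and $\cX=Q$.

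\subsection{Learning the score}

Let $\cW$ be the set of integer powers of two in $[\omega,nM]$. For $w\in\cW$ and $1\le K\le n$, let $\cF_{w,K}$ be the set of functions
\[
F=\sum_{k=2}^nF_k\1_{[(k-1/2)w,\,(k+1/2)w)}
\]
whose coefficients are multiples of $1/(2n)$ in $[0,\frac12]$, at most $K$ of them nonzero. We set $F_k=0$ for all other integers $k$. For $u\in\cN_h$ put
\[
F^\pm=F\bigl(Y-u(X)\pm2w\bigr),\qquad U=F^+-F^-,\qquad V=(F^+)^2+(F^-)^2 .
\]
For each $(h,w,K)$, let $(\hat u,\hat F)\in\cN_h\times\cF_{w,K}$ maximize $\sum_i(U_i-V_i)$ on the first subsample.

The estimator $\fu$ is obtained when $\cZ$ consists of $y$, of $-|y-\Delta(x)|$, and, for all $(h,w,K)$, of the functions
\begin{equation}\label{dict}
z(y)=\sum_{k\ge k_0}\hat F_{k+j}\,\1_{[(k-5/2)w,\,(k+7/2)w)}(y)
\end{equation}
with integers $k_0\ge5$ and $|j|\le3M/\omega+1$. This set has at most $n^C$ distinct members.

To state the risk bound, put $p_k=\bP(|\varepsilon-kw|\le w/2)$ and $a_k=\sqrt{p_k}-\sqrt{p_{k+1}}$ for $k\ge0$, and
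\[
J(w)=\sum_{k\ge0}a_k^2\,\1\{a_k^2\ge\kappa\ell\}.
\]
The quantity $8w^{-2}\sum_ka_k^2$ is a discretized Fisher information. In $J(w)$ we retain only the increments that exceed the sampling error of the whole sample.

\begin{theorem}\label{th2}
Let $h\in\cH^{\rm ani}$, $w\in\cW$ and $\delta\le w$. Suppose that $b_R+\omega\le\delta$ for all $h$-cells $R$, and that
\begin{equation}\label{cond}
\Pi_h\,\delta^2\,\frac{J(w)}{w^2}\ge\kappa\ell .
\end{equation}
Then $(\E\|\fu-f^*\|_Q^q)^{1/q}\le C\delta$. Moreover, $\fu$ satisfies the bound of Theorem \ref{th1}.
\end{theorem}

\subsection{Minimax results and the price of D-adaptation}

Define
\[
\cR_n(\tilde f,g)=\sup_{f^*\in\bH_d(\vec\beta,L,M)}\bigl(\E\|\tilde f-f^*\|_Q^q\bigr)^{1/q},\qquad \cR_n^*(g)=\inf_{\tilde f}\cR_n(\tilde f,g).
\]
The estimators in the infimum may use $g$, $\vec\beta$ and $L$. Let
\[
H(t)=\int\bigl(\sqrt{g(y+t)}-\sqrt{g(y)}\bigr)^2dy .
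\]
This function is continuous and positive for $t>0$. It is nondecreasing there, because the superlevel sets of $\sqrt g$ are centered intervals. Hence there is a unique $\phi_g>0$ with
\begin{equation}\label{oracle}
\phi_g^{1/\bb}H(\phi_g)=\ell .
\end{equation}
For example, $\phi_g\asymp\phi_0$ for Gaussian or Cauchy noise, and $\phi_g\asymp\ell^{\bb/(\bb+1)}$ for uniform noise.

\begin{definition}
For $B\ge3$, let $\cG$ be the set of symmetric unimodal densities with
\[
1/B\le g(0)\le B\qquad\text{and}\qquad\sqrt{g(0)}-\sqrt{g(y)}\le B\sqrt{y}\quad\text{for all }y\ge0.
\]
\end{definition}

The first condition fixes the scale, and the second excludes a narrow spike at the mode. The tails and the number of jumps are unrestricted. Finally, put
\[
\Psi(\phi)=\min\Bigl\{\phi_0,\ \max\Bigl(\phi,\ \phi^{(3\bb+3)/(2\bb+1)}/\phi_0\Bigr)\Bigr\}.
\]

\begin{theorem}\label{th3}
There are positive $c,C,n_0$, depending only on $m,d,q,\vec\beta,L,M,B$, such that the following holds for $n\ge n_0$.
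\begin{enumerate}
\item[(a)] For every $g\in\cG$, we have $c\phi_g\le\cR_n^*(g)\le C\phi_g$.
\item[(b)] For every $g\in\cG$, we have $\cR_n(\fu,g)\le C\Psi(\phi_g)$. If $g$ is also log-concave, then $\fs$ and $\fu$ both have risk at most $C\phi_g$.
\item[(c)] For every $\phi\in[\ell^{\bb/(\bb+1)},\phi_0]$ and every estimator $\tilde f$, there is $g\in\cG$ with $\phi_g\le C\phi$ and
\[
\cR_n(\tilde f,g)\ge\frac c{\ln n}\min\Bigl\{\phi_0,\ \phi^{(3\bb+3)/(2\bb+1)}/\phi_0\Bigr\}.
\]
This lower bound also holds for the loss at any given point.
\end{enumerate}
\end{theorem}

By (a) and (c), both terms in the maximum defining $\Psi$ are necessary, the second up to a factor $\ln n$.

\begin{corollary}\label{cor2}
Let $n\ge n_0$. If $\bb\le1$, then $\sup_{g\in\cG}\cR_n(\fu,g)/\cR_n^*(g)\le C$. If $\bb>1$, then every estimator, even one that knows $\vec\beta$ and $L$, satisfies
\[
\sup_{g\in\cG}\frac{\cR_n(\tilde f,g)}{\cR_n^*(g)}\ge\frac c{\ln n}\Bigl(\frac n{\ln n}\Bigr)^{\frac{\bb(\bb-1)}{3(\bb+1)(2\bb+1)}}.
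\]
\end{corollary}

The range $\bb\le1$ contains all of $(0,1]^d$. For isotropic classes it is $\beta\le d$. In the lower bound the bad density depends on $n$. For a fixed density, the Fisher information bound is attained up to a constant at every smoothness.

\begin{corollary}\label{cor3}
Let $g$ be any symmetric unimodal density. Put $I(g)=4\int((\sqrt g)')^2$ if $\sqrt g$ has a weak derivative in $L^2$, and $I(g)=\infty$ otherwise. Then
\[
\limsup_{n\to\infty}\phi_0^{-1}\cR_n(\fu,g)\le C\,I(g)^{-\bb/(2\bb+1)},
\]
where $C$ depends only on $m,d,q,\vec\beta,L$.
\end{corollary}

\section{Discussion}\label{sec5}

\begin{enumerate}
\item For anisotropic bandwidths, the stochastic term of Theorem \ref{th1} cannot be restricted to the cell containing $x_0$, for any estimator. Let $d=2$, let $a<\eta/2$ be a power of two, and let $x_0\in[0,a)^2$. Take Gaussian noise and the uniform design on $([a,1)\times[0,a))\cup([0,a)\times[a,1))$. The targets $M\1\{x_2<a\}$ and $M\1\{x_1\ge a\}$ generate the same data and differ by $M$ at $x_0$. Yet they have zero bias for $h=(1,a)$ and $h=(a,1)$, respectively, and by \eqref{huber} below both cells containing $x_0$ have $\delta_R=O(\sqrt\ell)$.

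\item The term $\delta_R$ refers to the least informative portion of a cell, whereas the variance in \cite[Theorem 3]{CL} is an average against a selected kernel. For arbitrary designs and noise levels the two are not formally comparable.

\item The observations need not be identically distributed in Theorem \ref{th1}. The same proof applies with $\delta_R$ replaced by the larger of its values for the average laws of the second and third subsamples.

\item The logarithmic gap between parts (b) and (c) of Theorem \ref{th3} remains open. So does the minimax rate for densities with a narrow spike, although Theorem \ref{th2} applies to them. The estimators involve exhaustive searches and large constants, and we make no claim about their practical use.
\end{enumerate}

\section{Proofs of the main results}\label{sec6}

Put $q'=q(m+2)$ and $C_1=1+6/c_0$. When we analyze a test, we condition on the earlier subsamples, so that $\cZ$ and the candidates are fixed. Statements about the tests of $\fu$ assume the model of Section \ref{sec4}.

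\subsection{Auxiliary results}

Call a cell $R$ \emph{$D$-decisive} if the test rejects $u$ with probability at least $1-e^{-\tau}$ whenever $\theta\ge D$, $\|v-f^*\|_R\le D$ and \eqref{sep} holds. The following propositions are proved in the Appendix.

\begin{proposition}\label{level}
If $\|u-f^*\|_R\le\theta$, the test rejects $u$ with probability at most $4n^3\,\#\cZ\,e^{-\tau/2}$.
\end{proposition}

\begin{proposition}\label{convex}
Every cell $R$ is $D$-decisive for all $D>\delta_R$.
\end{proposition}

\begin{proposition}\label{learn}
Under the assumptions of Theorem \ref{th2}, with probability at least $1-2n^{-q'}$ over the first subsample, every $h$-cell is $D$-decisive for all $D\in[\delta,C_1\delta]$.
\end{proposition}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

Consider a tournament and a candidate $v^*$. Suppose that $\|v^*-f^*\|_R\le D$ on every cell used in a duel of $v^*$, and that the cells it owns are $D$-decisive. Take a duel of $v^*$ with $\theta\ge D$. If $v^*$ is the owner, it loses with probability at most $e^{-\tau}$. Otherwise it loses only if it is rejected, and Proposition \ref{level} applies. Outside these events, the deficit of $v^*$ is at most $6D/c_0$, and so is that of the winner. If the two are at positive distance, one of them lost their duel. Hence the winner is within $6D/c_0$ of $v^*$.

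Now fix $h\in\cH$ and $D$ such that every $R\in\cC_h$ satisfies $b_R+\omega\le D$ and is both $D$-decisive and $C_1D$-decisive. Applying the preceding argument to the best member of $\cN_R$ gives $\|\hat f_h-f^*\|_R\le C_1D$ for all $R\in\cC_h$.

In the final tournament, Proposition \ref{witness} shows that every cell used in a duel of $\hat f_h$ lies in the union of $\cC_h$, and belongs to $\cC_h$ if $\hat f_h$ owns it. This union also contains $\cX$. The same argument with $C_1D$ in place of $D$ shows that the winner is within $C_1^2D$ of $f^*$ on $\cX$.

We have used at most $n^C$ duels, and $\#\cZ\le n^C$. For large $C_0$ the total failure probability is thus at most $n^{-q'}$. The loss never exceeds $3M$, so the risk is at most $C_1^2D+3\omega$.

For Theorem \ref{th1}, with either estimator, take $D=\max_{R\in\cC_h}(b_R+\delta_R)+\omega$ and use Proposition \ref{convex}. For the first claim of Theorem \ref{th2}, take $D=\delta$ and use Proposition \ref{learn}. Its exceptional event adds at most $6\omega\le6\delta$. \qed

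\subsection{Proof of Theorem \ref{th3}}

Here constants may also depend on $\vec\beta,L,M,B$, and $n$ is large. Every $g\in\cG$ satisfies $g\ge1/(4B)$ on $[0,1/(4B^3)]$. The total variation distance between $g$ and its shift by $t$ is $\bP(|\varepsilon|\le t/2)$. Therefore $ct^2\le H(t)\le2Bt$ for small $t$, and
\begin{equation}\label{range}
c\,\ell^{\bb/(\bb+1)}\le\phi_g\le C\phi_0 .
\end{equation}
By \eqref{bias}, for $c\,\ell^{\bb/(\bb+1)}\le\delta\le1$ there is $h(\delta)\in\cH^{\rm ani}$ with
\begin{equation}\label{hd}
b_R+\omega\le\delta\ \text{ on all $h(\delta)$-cells},\qquad \Pi_{h(\delta)}\ge c\,\delta^{1/\bb}.
\end{equation}

\subsubsection*{Upper bounds}

The score $\psi=\sign$ gives $\mathcal I(S,\delta)\ge|S|\,\bP(|\varepsilon|\le\delta)^2\ge c|S|\delta^2$ for small $\delta$. Theorem \ref{th1} with $h(C\phi_0)$ therefore bounds the risk of both estimators by $C\phi_0$.

Let $g$ be log-concave, and put
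\[
\psi(y)=\frac{g(y-\delta)-g(y+\delta)}{g(y-\delta)+g(y+\delta)},
\]
with $\psi=\sign$ where the denominator vanishes. This score is odd and nondecreasing, and
\[
\E\psi(\varepsilon+\delta)=\E\psi^2(\varepsilon+\delta)=\int_0^\infty\frac{(g(y-\delta)-g(y+\delta))^2}{g(y-\delta)+g(y+\delta)}\,dy\ge\tfrac12H(2\delta).
\]
So $\mathcal I(S,\delta)\ge|S|H(2\delta)/2$. For $\delta=C\phi_g$ with $C$ large, \eqref{oracle} and \eqref{hd} give $\delta_R\le\delta$ on all $h(\delta)$-cells. This proves the second claim in (b).

For general $g\in\cG$, put
\[
\Lambda=\frac{H(\phi_g)}{\phi_g}=\ell\,\phi_g^{-1-1/\bb},\qquad \delta_0=\max\bigl\{\phi_g,(\ell^2/\Lambda^3)^{\bb/(2\bb+1)}\bigr\}.
\]
Then $\Psi(\phi_g)=\min(\phi_0,\delta_0)$. We choose constants in the following order: $C_2\ge1$ large, $C_3\ge1$ large, and $\epsilon<1$ small. By the bound $C\phi_0$, we may assume $\delta_0\le\epsilon\phi_0$. This implies $\Lambda\ge\phi_0$ and $\ell/\Lambda^2\le\epsilon\Lambda$.

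Let $\delta=C_3\delta_0$, and let $w$ be the smallest power of two that is at least $\max(\delta,C_2\ell/\Lambda^2)$. Then
\[
\phi_g\le w\le2(C_2+C_3)\epsilon\Lambda ,
\]
and $w\in\cW$ because $\Lambda\le2B$. For small $\epsilon$, Lemma \ref{hell} with $t=\phi_g$ gives $\sum_ka_k^2\ge c_1w\Lambda$, with a numerical $c_1>0$. Since $\sum_ka_k=\sqrt{p_0}\le\sqrt{Bw}$, we obtain for large $C_2$
\[
J(w)\ge c_1w\Lambda-\sqrt{\kappa\ell Bw}\ge c_1w\Lambda/2 .
\]
Consequently,
\[
\Pi_{h(\delta)}\delta^2\frac{J(w)}{w^2}\ge c\min\Bigl\{\delta^{1+1/\bb}\Lambda,\ \frac{\delta^{2+1/\bb}\Lambda^3}{C_2\ell}\Bigr\}\ge\frac{cC_3}{C_2}\,\ell\ge\kappa\ell .
\]
Theorem \ref{th2} completes the proof of (b).

If $g$ is known, Remark \ref{known} in the Appendix allows us to replace $J(w)$ by $\sum_{k\le n}a_k^2$. We may assume $\phi_g\le\epsilon\phi_0$. Take $\delta=C_3\phi_g$, and let $w$ be the smallest power of two that is at least $\delta$. As above, $\sum_ka_k^2\ge c_1w\Lambda$. Moreover, $\sum_{k>n}a_k^2\le p_{n+1}\le1/n$ and $w\Lambda\ge C_3\ell$. So $\sum_{k\le n}a_k^2\ge c_1w\Lambda/2$, and \eqref{cond} holds for large $C_3$. This proves the upper bound in (a).

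\subsubsection*{Lower bound for known noise}

Fix a smooth bump with values in $[0,1]$, compactly supported in $(0,1)^d$ and equal to one at the center. Rescale it to height $\theta\le M$ and to a box with sides $h_j=A\theta^{1/\beta_j}$. For a large constant $A$, every sum of such bumps on disjoint boxes belongs to $\bH_d(\vec\beta,L,M)$.

Take $\theta=\epsilon\phi_g$ with $\epsilon<1$. By \eqref{range}, $Q$ contains at least $n^\gamma$ disjoint boxes, where $\gamma=1/(2\bb+2)$. Place a bump in each box independently with probability $\frac12$. Suppose first that the sample size is Poisson with mean $6n$. The boxes then give independent experiments. In each, the Hellinger affinity of the two Poisson processes is at least
\[
\exp\bigl(-3n\Pi_hH(\theta)\bigr)\ge\exp\bigl(-3A^d\epsilon^{1/\bb}\ln n\bigr)\ge n^{-\gamma/4}
\]
for small $\epsilon$. The Bayes error of a test is at least a quarter of the squared affinity. So any rule identifies all the bumps with probability at most $(1-n^{-\gamma/2}/4)^{n^\gamma}=o(1)$.

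The Poisson sample has at least $3n$ points with probability $1-o(1)$, and a sup-norm error below $\theta/2$ identifies all the bumps. This proves the lower bound in (a).

\subsubsection*{Lower bound for unknown noise}

Put
\[
K=\bigl\lfloor\min(\phi^{1+1/\bb}/\ell,\ n^{1/3})\bigr\rfloor\ge1,\qquad w=\frac{K^2}{4n}\le\frac1{4K},\qquad \alpha=\frac1{12K},
\]
and $y_k=1+(k-\frac12)/K$. Let $\varphi$ be the standard normal density. For $\zeta\in[0,w]^K$ define
\[
g_\zeta(y)=\tfrac12\varphi(y)+\alpha\sum_{k=1}^K\bigl(\1\{|y|\le y_k-\zeta_k\}+\1\{|y|\le y_k+\zeta_k\}\bigr).
\]
This is a symmetric unimodal density. It equals $\varphi/2+1/6$ on $[-1,1]$, so it belongs to $\cG$. Each of its $2K$ steps in $(1,2)$ lowers $\sqrt{g_\zeta}$ by at least $\alpha/2$. Thus $H(t)\ge t/(288K)$ for $t\le1$, and $\phi_{g_\zeta}\le(288K\ell)^{\bb/(\bb+1)}\le C\phi$.

Let $\zeta$ be uniform on $[0,w]^K$, and let
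\[
p(\xi)=\E_\zeta\prod_{i=1}^{3n}g_\zeta(\xi_i)
\]
be the resulting density of the noise vector. It is positive, Lipschitz, exchangeable and even in each coordinate separately. We claim that
\begin{equation}\label{fisher}
\int(\partial_1\sqrt p)^2\le Cn/K^3 .
\end{equation}

Let $\mathcal D=(\xi_2,\dots,\xi_{3n})$ and $\bar g=\E[g_\zeta\mid\mathcal D]$, and let $\pi_k$ be the conditional density of $\zeta_k$ given $\mathcal D$. The left-hand side of \eqref{fisher} equals $\frac14\E\int(\bar g')^2/\bar g$. For almost all $y>0$,
\[
\bar g'(y)=\tfrac12\varphi'(y)-\alpha\sum_k\pi_k(|y-y_k|).
\]
The summands have disjoint supports in $(1,2)$, and $\bar g\ge\varphi/2$. Therefore
\[
\int(\partial_1\sqrt p)^2\le C\Bigl(1+\alpha^2\sum_k\E\int\pi_k^2\Bigr).
\]
By Jensen's inequality, $\E\int\pi_k^2$ can only increase if we also condition on the other coordinates of $\zeta$. It then equals the expected posterior density at the true $\zeta_k$. Let $L_\zeta$ be the likelihood of $\mathcal D$, and let $\zeta'$ be $\zeta$ with its $k$th coordinate redrawn independently. A second use of Jensen's inequality gives
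\[
\E\int\pi_k^2\le\frac1w\,\E\frac{L_\zeta}{\E_{\zeta'_k}L_{\zeta'}}\le\frac1w\,\E\frac{L_\zeta}{L_{\zeta'}}=\frac1w\,\E\Bigl(1+\int\frac{(g_\zeta-g_{\zeta'})^2}{g_{\zeta'}}\Bigr)^{3n-1}\le\frac{e^{Cn\alpha^2w}}w\le\frac Cw .
\]
Since $K\alpha^2/w\le n/K^3$ and $K^3\le n$, this proves \eqref{fisher}.

By the separate evenness of $p$, the functions $\partial_i\sqrt p$ are orthogonal in $L^2$. Hence, for every $t\in\mathbb R^{3n}$,
\[
\int\bigl(\sqrt{p(\xi-t)}-\sqrt{p(\xi)}\bigr)^2d\xi\le\int(t\cdot\nabla\sqrt p)^2\le\frac{Cn}{K^3}\sum_it_i^2 .
\]
Compare $f_0=0$ with a single bump $f_1$ of height $\theta$, centered at the given point. Take $t_i=f_1(X_i)$ and average over the design. The squared $L^2$ distance between the square roots of the two mixture densities of the data is at most $C\theta^{2+1/\bb}n^2/K^3$. For $\theta=c(K^3/n^2)^{\bb/(2\bb+1)}$, their total variation distance is thus at most $\frac12$. Every estimator then errs by at least $\theta/2$ at that point with probability at least $\frac14$, for one of the two targets and some $\zeta$. Finally,
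\[
\frac{K^3}{n^2}\ge\frac{\min(\phi^{3+3/\bb}/\ell,\ \ell)}{8\ln^2n},
\]
and $\bb/(2\bb+1)<\frac12$. This gives (c). \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that $\sigma\le\bar\sigma$ on $R$ and $\delta\le\bar\sigma$. Let $\psi$ be the identity truncated at $\pm2\bar\sigma$. Then $\psi(\varepsilon+\delta)-\psi(\varepsilon)\ge\delta\1\{|\varepsilon|\le\bar\sigma\}$, so $\mathcal I(S,\delta)\ge\bP(X\in S)\delta^2/(16\bar\sigma^2)$. Let $\mu_R$ be the infimum of $\bP(X\in S)$ over the sets in \eqref{res}. We obtain
\begin{equation}\label{huber}
\delta_R\le4\bar\sigma\sqrt{\kappa\ell/\mu_R}\qquad\text{if }\mu_R\ge16\kappa\ell .
\end{equation}
In the first part, $\mu_R\ge\mu_0\eta\Pi_h$, and we take $h_j\asymp\phi_0^{1/\beta_j}$.

In the second part, let $R$ be the cube of side $h$ containing $x_0$. Removing a ball around $x_0$ of volume $\eta|R|/2$ shows that $\mu_R\ge ch^{d+s}$, and we may take $\bar\sigma=Ch^\alpha$. Choose $h$ near a large multiple of $\ell^{1/(2\beta+d+s-2\alpha)}$. The restriction on $\alpha$ ensures that $h^d\ge1/n$ and $\mu_R\ge16\kappa\ell$. In both parts the claim follows from \eqref{bias}, \eqref{huber} and Theorem \ref{th1}.
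\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If $\bb\le1$, then $(3\bb+3)/(2\bb+1)\ge2$. Hence $\Psi(\phi)\le\phi$ for all $\phi>0$, and parts (a) and (b) of Theorem \ref{th3} apply. If $\bb>1$, use parts (a) and (c) with $\phi=\ell^{2\bb/(3\bb+3)}$. For this value, the minimum in (c) equals $\phi_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Let $G_w$ be the even piecewise linear function with values $\sqrt{p_k/w}$ at the points $\pm kw$. Then $\int G_w^2\le1$ and $\int(G_w')^2=2w^{-2}\sum_ka_k^2$. As $w\to0$, we have $G_w\to\sqrt g$ almost everywhere, and hence weakly in $L^2$. Lower semicontinuity gives $\liminf_{w\to0}w^{-2}\sum_ka_k^2\ge I(g)/8$. So for every $0<I'<I(g)$ there is a fixed power of two $w$ with $J(w)/w^2\ge I'/8$ for all large $n$. Apply Theorem \ref{th2} with $\delta=C(\ell/I')^{\bb/(2\bb+1)}$ and the bandwidth from \eqref{hd}, and let $I'\uparrow I(g)$.
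\end{proof}

\appendix
\section{Appendix}

\subsection{Proofs of the auxiliary results}

\begin{proof}[Proof of Proposition \ref{witness}]
We use the multivariate Remez inequality \cite{BG} in the following form. If a polynomial is bounded in absolute value by $t$ on a subset of a box having at least half of its volume, then it is bounded by $C(m,d)t$ on the box. This settles the comparable case, for $\eta\le\frac18$ and small $c_0$.

In the other case, write the $(h\vee h')$-cell containing $x$ as $A\times B$, where $A$ collects the coordinates with $h_j\ge h_j'$. Rescale $A$ and $B$ to unit cubes. Inside this box, the $h$-cells have the form $A\times B_k$, and the $h'$-cells have the form $A_l\times B$. Let $t=c_0|u(x)-v(x)|$, which we may assume positive, and let $E=\{|u-v|<t\}$. Suppose that $E$ fills more than a fraction $1-2\eta$ of every one of these cells.

Fix disjoint cubes $O_j\subset B$ around the points of a tensor grid with $m+1$ points per coordinate. Make them so small that, for any nodes $b_j\in O_j$, the Lagrange polynomials $\lambda_j$ exist and satisfy $\sum_j|\lambda_j|\le C$ on $B$. By Fubini's theorem we can choose the nodes with
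\[
|\{a\in A:(a,b_j)\notin E\}|\le2\eta/|O_j| .
\]
For small $\eta$, the set $A'=\{a:(a,b_j)\in E\text{ for all }j\}$ then has measure at least $\frac34$. The function
\[
P(a,b)=\sum_j\lambda_j(b)\,u(a,b_j)
\]
is a single polynomial on $A\times B$. Since $v(a,b)=\sum_j\lambda_j(b)v(a,b_j)$, we have $|v-P|\le Ct$ on $A'\times B$.

It follows that $|u-P|\le Ct$ on $E\cap(A'\times B_k)$, which fills at least half of $A\times B_k$. By the Remez inequality, $|u-P|\le Ct$ on all of $A\times B$. Then $|v-P|\le Ct$ on $E$, and the Remez inequality on each $A_l\times B$ extends this to $A\times B$. We conclude that $|u(x)-v(x)|\le Ct$, a contradiction for small $c_0$.
\end{proof}

In the remaining proofs we write the residuals as
\[
r_i=\varsigma\varepsilon_i+t(X_i),\qquad t=\varsigma(f^*-u)-\theta .
\]

\begin{proof}[Proof of Proposition \ref{level}]
Here $t\le0$ on $R$. Given the design, each of the two signs $\varsigma$ yields at most $n^2$ nonempty index sets $\{i:X_i\in S\}$. Fix a sign, an index set and $z\in\cZ$.

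For $\fs$, the function $\psi-\psi^2$ is nondecreasing in $r$, because $\psi\le\frac12$. We may therefore replace $r_i$ by $\varsigma\varepsilon_i$. Given all $X_i$ and $|\varepsilon_i|$, the signs of the nonzero $\varepsilon_i$ are independent and fair.

For $\fu$, condition on all $X_i$ and $|r_i|$. The signs of the $r_i$ are independent. Each is positive with probability at most $\frac12$, since $g(y-t)\le g(y+t)$ for $y\ge0\ge t$. The sum in \eqref{test} increases with the signs, so by coupling we may replace them by fair signs.

In both cases, order the observations by decreasing value of $z$. Lemma \ref{cone} bounds the probability that \eqref{test} holds for some $\Phi$ by $2ne^{-\tau/2}$. A union bound finishes the proof.
\end{proof}

In the situation defining a $D$-decisive cell, \eqref{sep} allows us to choose $\varsigma$ so that $S_0=\{x\in R:\Delta(x)\ge2\theta\}$ satisfies
\begin{equation}\label{S0}
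|S_0|\ge\eta|R|,\qquad\text{and}\qquad |t-\Delta|\le D,\quad t\ge D\quad\text{on }S_0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{convex}]
Since $D>\delta_R$ and $\kappa\ge25C_0$, there are $\delta\le D$ and a score $\psi$ whose ratio in the definition of $\mathcal I(S_0,\delta)$ is at least $24\tau/n$. Its mean is nonnegative by symmetry. After multiplying $\psi$ by the best positive constant, we have
\[
n\,\E[\1_{S_0}(X)(\psi-\psi^2)(\varepsilon+\delta)]\ge6\tau .
\]
Truncating $\psi$ at $\pm\frac12$ can only increase $\psi-\psi^2$, and makes it nondecreasing. We may then replace $\delta$ by $t(X)$, by \eqref{S0}. Lemma \ref{power} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{learn}]
Write $J=J(w)$ and $\pi(y)=\bP(|\varepsilon-y|\le w/2)$. The function $\pi$ is even and nonincreasing on $[0,\infty)$. Set $p_k=p_0$ for $k<0$. For $0\le\alpha\le\frac12$, define
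\[
\gamma(\alpha;p,p')=\alpha(p-p')-\alpha^2(p+p').
\]
This increases in $p$ and decreases in $p'$. For $p\ge p'$ it is maximized at $\alpha^*=(p-p')/(2p+2p')$, with $0/0=0$. The maximum lies between $\frac14(\sqrt p-\sqrt{p'})^2$ and $\frac12(\sqrt p-\sqrt{p'})^2$. We have $\E[U-V\mid X]=\Gamma(F,f^*(X)-u(X))$, where
\[
\Gamma(F,e)=\sum_k\gamma\bigl(F_k;\pi(kw-e-2w),\pi(kw-e+2w)\bigr).
\]

\emph{Step 1: the learned function is good for some centering.}
Let $\cK=\{k\ge2:a_k^2\ge\kappa\ell\}$, $K=\#\cK$ and $\Sigma=\sum_{k\in\cK}a_k^2$. In this step assume $\Sigma\ge J/2$. Since $a_k^2\le p_k\le1/(2k+1)$, we have $\cK\subseteq\{2,\dots,n\}$. By \eqref{cond} and $\delta\le w$,
\begin{equation}\label{budget}
(K+1/\Pi_h)\,\kappa\ell\le3\Sigma .
\end{equation}

For $k\in\cK$, let $F_k^\circ$ be the maximizer $\alpha^*$ for $(p_k,p_{k+1})$, rounded down to a multiple of $1/n$. Put $F^\circ_k=0$ otherwise. Then $F^\circ/2\in\cF_{w,K}$. If $|e|\le w$ and $k\ge2$, then $\pi(kw-e-2w)\ge p_k$ and $\pi(kw-e+2w)\le p_{k+1}$. Hence
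\begin{equation}\label{Fo}
\Gamma(F^\circ,e)\ge\Sigma/4-n^{-2}\ge\Sigma/5\qquad\text{for }|e|\le w .
\end{equation}
Choose $u^\circ\in\cN_h$ with $\|u^\circ-f^*\|_Q\le\delta\le w$. By \eqref{Fo}, the pair $(u^\circ,F^\circ/2)$ has $\E(U-\frac32V)\ge\Sigma/10$.

For every pair $(u,F)$ we have $|U-V|\le1$ and $(U-V)^2\le3V$. Therefore
\[
\E e^{\pm(U-V)/6}\le\exp\bigl\{\tfrac16\bigl(\pm\E(U-V)+\tfrac12\E V\bigr)\bigr\}.
\]
The logarithm of the number of pairs is at most $C(K+1/\Pi_h)\ln n$. By Markov's inequality, a union bound and \eqref{budget}, with probability at least $1-2n^{-q'}$ all pairs satisfy
\[
\Bigl|\frac1n\sum_i(U_i-V_i)-\E(U-V)\Bigr|\le\frac12\E V+\frac{\Sigma}{40},
\]
provided that $\kappa$ is large. We work on this event. The maximizer then has $\E(U-\frac12V)\ge\Sigma/20$, the expectation being over a fresh observation. This expectation equals $2\,\E\Gamma(\hat F/2,f^*(X)-\hat u(X))$. So there is a number $e$ with
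\begin{equation}\label{good}
|e|\le3M\qquad\text{and}\qquad\Gamma(\hat F/2,e)\ge J/80 .
\end{equation}

\emph{Step 2: splitting the information.}
Put $j=\lceil e/w\rceil$, so that $(k+j)w-e\in[kw,(k+1)w)$. Let
\[
\alpha_k=\hat F_{k+j}/2,\qquad\gamma_k=\gamma(\alpha_k;p_{k-2},p_{k+3}).
\]
The term of index $k+j$ in $\Gamma(\hat F/2,e)$ is nonpositive for $k<0$ and at most $\gamma_k$ for $k\ge0$. Thus $\sum_{k\ge0}\gamma_k\ge J/80$. Let $k_0\ge0$ be the largest integer with
\begin{equation}\label{outer}
\sum_{k\ge k_0}\gamma_k\ge J/160 .
\end{equation}
By maximality and telescoping,
\[
\frac J{160}\le\sum_{k=0}^{k_0}\gamma_k\le\frac12\sum_{k=0}^{k_0}\bigl(\sqrt{p_{k-2}}-\sqrt{p_{k+3}}\bigr)^2\le\frac52\bigl(\sqrt{p_0}-\sqrt{p_{k_0+3}}\bigr)^2 .
\]
In particular,
\begin{equation}\label{inner}
(p_0-p_{k_0+3})^2/p_0\ge J/400 .
\end{equation}
In the case $\Sigma<J/2$ excluded so far, we have $a_0^2+a_1^2>J/2$. Then \eqref{inner} holds with $k_0=0$, and \eqref{outer} will not be needed.

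\emph{Step 3: two scores cover all shifts.}
Let $\psi(r)=\sign(r)\chi(|r|)$ with $0\le\chi\le\frac12$, and let $t\ge0$. Since $g(y+t)\le\min(g(y-t),g(y))$ for $y\ge0$,
\begin{equation}\label{gain}
\E(\psi-\psi^2)(\varepsilon+t)\ge\frac12\int_0^\infty\chi(y)\bigl(g(y-t)-g(y+t)\bigr)dy-2\int_0^\infty\chi^2g .
\end{equation}
Let $N=\max(5,\lceil C_1\rceil)$, so that $\delta\le D\le Nw$. Fix $x\in S_0$ and write $t=t(x)$ and $\Delta=\Delta(x)$. By \eqref{S0}, $t\ge\delta$ and $|t-\Delta|\le Nw$.

\emph{Case A: $k_0\ge4N$ and $\Delta\le k_0w$.} Here $t\le(2k_0-5)w$. Put
\[
T_k=[(k-\tfrac52)w,(k+\tfrac72)w),\qquad\chi=\lambda\sum_{k\ge k_0}\alpha_k\1_{T_k},\qquad\lambda=\frac\delta{144w}.
\]
This score is admissible by \eqref{dict}. For $k\ge k_0$ and $y\in T_k$ we have $y\ge t/2$, so $g(y-t)\ge g(y)$. By monotonicity of $g$,
\[
\int_{T_k}\bigl(g(y-t)-g(y+t)\bigr)dy\ge\int_{T_k}\bigl(g(y)-g(y+\delta)\bigr)dy\ge\frac\delta w(p_{k-2}-p_{k+3}).
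\]
Each point lies in at most six of the $T_k$, and $\int_{T_k}g\le6p_{k-2}$. Hence $\int_0^\infty\chi^2g\le36\lambda^2\sum_{k\ge k_0}\alpha_k^2p_{k-2}$. By \eqref{outer}, the right-hand side of \eqref{gain} is at least
\[
\frac{\delta^2}{288w^2}\sum_{k\ge k_0}\gamma_k\ge c\,\frac{\delta^2J}{w^2}.
\]

\emph{Case B: $k_0<4N$ or $\Delta>k_0w$.} Put $W=10Nw$ and $\chi(y)=\lambda\1\{|y-\Delta|\le W\}$. This is a nondecreasing function of $-|y-\Delta|$, so it is admissible for $0\le\lambda\le\frac12$. It equals $\lambda$ on $[t,t+W/2]$. The first integral in \eqref{gain} is therefore at least $\lambda\Theta$, where
\[
\Theta=\int_0^{W/2}\bigl(g(y)-g(y+2t)\bigr)dy .
\]
Note that $\int_0^{\delta/2}g\ge\delta p_0/(2w)$, and that $g(y)\le p_{k_0+3}/w$ for $y\ge(k_0+4)w$. If $k_0<4N$, then $W/2\ge(k_0+4)w$, and replacing $2t$ by $\delta/2$ gives
\[
\Theta\ge\int_0^{\delta/2}g-\int_{W/2}^{(W+\delta)/2}g .
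\]
Otherwise $2t\ge2(k_0-N)w\ge(k_0+4)w$, and we restrict the integral defining $\Theta$ to $[0,\delta/2]$. Either way,
\[
\Theta\ge\frac\delta{2w}(p_0-p_{k_0+3}).
\]
Also $\int_0^\infty\chi^2g\le20N\lambda^2p_0$. Choose $\lambda=\delta(p_0-p_{k_0+3})/(320Nwp_0)$. By \eqref{inner}, the right-hand side of \eqref{gain} is again at least $c\delta^2J/w^2$.

In neither case does $\lambda$ depend on $x$. The two cases divide $S_0$ into at most two sets of the form $\{x\in R:\Delta(x)\in I\}$. One of them, $S$, has measure at least $\eta\Pi_h/2$. With the corresponding score, \eqref{cond} gives
\[
n\,\E[\1_S(X)(\psi-\psi^2)(X,r)]\ge c\,n\Pi_h\delta^2J/w^2\ge c\kappa\ln n\ge6\tau
\]
for large $\kappa$. Lemma \ref{power} applies.
\end{proof}

\begin{remark}\label{known}
Suppose that $g$ is known. Form $F^\circ$ with $\cK=\{2,\dots,n\}$, use it in \eqref{dict} in place of $\hat F$, and put $J=\sum_{k\le n}a_k^2$. If $\Sigma\ge J/2$, then \eqref{Fo} gives $\Gamma(F^\circ/2,0)\ge\Gamma(F^\circ,0)/2\ge J/20$, so \eqref{good} holds with $e=0$. Steps 2 and 3 are unchanged. The resulting estimator satisfies Theorem \ref{th2} with this value of $J$.
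\end{remark}

\subsection{Technical lemmas}

The first lemma is an exponential form of the familiar logarithmic complexity of isotonic regression; compare \cite{Zh}.

\begin{lemma}\label{cone}
Let $s_1,\dots,s_N$ be independent fair signs with $N\le n$, and let
\[
W=\sup_{x_1\ge\dots\ge x_N\ge0}\ \sum_i(s_ix_i-x_i^2).
\]
Then $\bP(W>\tau)\le2ne^{-\tau/2}$.
\end{lemma}

\begin{lemma}\label{power}
If an admissible triple satisfies $n\,\E[\1_S(X)(\psi-\psi^2)(X,r)]\ge6\tau$, then the test rejects $u$ with probability at least $1-e^{-\tau}$.
\end{lemma}

\begin{lemma}\label{hell}
There is a numerical constant $C$ such that, for $g\in\cG$ and $0<t\le w$,
\[
\frac{H(t)}t\le C\Bigl(\frac1w\sum_{k\ge0}a_k^2+B^2w\Bigr).
\]
\end{lemma}

\subsection{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{cone}]
Let $M_j\ge0$ be the largest partial sum, including the empty one, of the signs with indices in $[2^j,2^{j+1})$. Summation by parts gives $\sum_is_ix_i\le\sum_jx_{2^j}M_j$. Monotonicity gives $\sum_ix_i^2\ge\sum_j2^{j-1}x_{2^j}^2$. Hence $W\le\sum_jM_j^2/2^{j+1}$. The summands are independent, and by the maximal form of Hoeffding's inequality each is stochastically dominated by a standard exponential variable. There are at most $1+\log_2n$ of them, so $\E e^{W/2}\le2n$.
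\end{proof}

\begin{proof}[Proof of Lemma \ref{power}]
The score $\psi/3$ is also admissible. The variable $Z=\psi/3-\psi^2/9$ satisfies $|Z|\le7|\psi|/18$. Hence
\[
e^{-Z}\le1-Z+Z^2\le1-(\psi-\psi^2)/3 .
\]
By Markov's inequality, $\bP(\sum_i\1_S(X_i)Z_i\le\tau)\le e^\tau e^{-2\tau}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hell}]
Let $G=\sqrt g$. By symmetry and unimodality,
\[
H(t)\le2\int_0^\infty\bigl(G((y-t/2)_+)-G(y+t/2)\bigr)^2dy .
\]
Write $y=y_0+it$ with $y_0\in[0,t)$ and an integer $i\ge0$. For fixed $y_0$, the intervals $[(y-t/2)_+,y+t/2]$ have disjoint interiors. Those starting in $[kw,(k+1)w)$ lie in $[kw,(k+2)w]$. Since $G$ is monotone on $[0,\infty)$,
\[
H(t)\le2t\sum_{k\ge0}\bigl(G(kw)-G((k+2)w)\bigr)^2 .
\]
Now $G((k+2)w)\ge\sqrt{p_{k+3}/w}$ for $k\ge0$, and $G(kw)\le\sqrt{p_{k-1}/w}$ for $k\ge1$. The definition of $\cG$ gives $G(0)\le G(w/2)+B\sqrt w\le\sqrt{p_0/w}+B\sqrt w$. Each difference is thus at most $w^{-1/2}$ times a sum of four consecutive $a_i$, with an additional $B\sqrt w$ for $k=0$. The Cauchy--Schwarz inequality completes the proof.
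\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} Y. Baraud and L. Birg\'e. Rho-estimators revisited: general theory and applications. \emph{Ann. Statist.} 46 (2018), 3767--3804.
\bibitem{Bi} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 273--325.
\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR Izv.} 7 (1973), 345--356.
\bibitem{CL} M. Chichignoud and J. Lederer. A robust, adaptive M-estimator for pointwise estimation in heteroscedastic regression. \emph{Bernoulli} 20 (2014), 1560--1599.
\bibitem{CLo} M. Chichignoud and S. Loustau. Bandwidth selection in kernel empirical risk minimization via the gradient. \emph{Ann. Statist.} 43 (2015), 1617--1646.
\bibitem{CS} S. Compton and T. Schramm. Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402 (2026).
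\bibitem{CV} S. Compton and G. Valiant. Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730 (2025).
\bibitem{FKXS} O. Y. Feng, Y.-C. Kao, M. Xu and R. J. Samworth. Optimal convex $M$-estimation via score matching. arXiv:2403.16688 (2024).
\bibitem{JMR} M. Jirak, A. Meister and M. Rei\ss. Adaptive function estimation in nonparametric regression with one-sided errors. \emph{Ann. Statist.} 42 (2014), 1970--2002.
\bibitem{PS} A. Polishchuk and D. A. Spielman. Nearly-linear size holographic proofs. In \emph{Proc. 26th ACM Symposium on Theory of Computing} (1994), 194--203.
\bibitem{St} C. J. Stone. Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} 3 (1975), 267--284.
\bibitem{WG} Q. Wang and C. Gao. Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749 (2026).
\bibitem{YSS} E. H. Young, R. D. Shah and R. J. Samworth. Outrigger local polynomial regression. arXiv:2603.11282 (2026).
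\bibitem{Zh} C.-H. Zhang. Risk bounds in isotonic regression. \emph{Ann. Statist.} 30 (2002), 528--555.
\end{thebibliography}

\end{document}
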